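\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{propABC}[thmABC]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remarks}[equation]{Remarks}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
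\newcommand{\et}{\text{\rm \'et}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\kb}{\overline{k}}
\newcommand{\dO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\ph}{\varphi}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{Step #1:}}

\begin{document}

\title{\'Etale reconstruction over the integers without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a weakly normal scheme, flat and of finite type over $\bZ$, whose irreducible components have totally real fields of constants, and let $Y$ be any scheme. We show that \emph{every} geometric morphism $X_\et\to Y_\et$ over $\Spec(\bZ)_\et$ comes from a unique morphism of schemes. The admissibility condition imposed in earlier work on Grothendieck's reconstruction conjecture is thus automatic, and the sections of $Y_\et\to\Spec(\bZ)_\et$ are exactly the integral points of $Y$. For schemes dominating an arithmetic base of dimension at least two we prove the same with no condition on the constants. We also show that every normal arithmetic scheme is determined among all noetherian schemes, up to universal homeomorphism, by its \'etale topos. The proofs use the Galois characterization of $p$-adically closed fields, a family of Pell equations, and Waldschmidt's theorem on matrices of $p$-adic logarithms.
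\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

One of the anabelian conjectures in Grothendieck's letter to Faltings \cite{Gro} predicts that the \'etale topos remembers a scheme of finite type over $\bZ$, or over a finitely generated field, up to universal homeomorphism. Voevodsky \cite{Voe} settled the case of normal schemes over finitely generated fields of characteristic zero. Carlson--Haine--Wolf \cite{CHW} removed normality and treated all infinite finitely generated fields; see also Berens \cite{Ber}. Carlson and Stix \cite{CS} extended the result to sub-$p$-adic fields and to flat schemes of finite type over $\bZ$.

All of these theorems concern geometric morphisms that satisfy an admissibility condition. Over a field the morphism must be \emph{pinned}, that is, preserve closed points. Over $\bZ$ it must be \emph{chivalrous}, that is, preserve constructible sets. Over a field some such condition is necessary, because a tangential base point defines a section of $(\bA^1_k)_\et\to\Spec(k)_\et$ that lands at the generic point. Admissibility also removes the Diophantine difficulty from the problem: an admissible section already names the closed point from which it should come.

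In this paper we show that over $\bZ$ admissibility is, in a wide range of cases, a theorem rather than a hypothesis. We call a scheme \textbf{arithmetic} if it is flat and of finite type over $\bZ$. The \textbf{field of constants} of an irreducible arithmetic scheme is the algebraic closure of $\bQ$ in its function field. For $S$-schemes $X$ and $Y$, let $\Geom_S(X_\et,Y_\et)$ be the category of all geometric morphisms over $S_\et$ and all natural transformations over $S_\et$, invertible or not.

\begin{thmABC}[see \S\ref{sec:relative}]\label{thmA}
Let $X\to S$ be a morphism of arithmetic schemes with $X$ weakly normal. Assume that each irreducible component $Z$ of $X$ satisfies one of the following conditions.
\begin{enumerate}[\upshape(i)]
\item The field of constants of $Z$ is totally real.
\item The map $Z_\bQ\to S_\bQ$ is not constant.
\end{enumerate}
Then for every $S$-scheme $Y$ the natural functor
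\[
\Hom_S(X,Y)\longrightarrow\Geom_S(X_\et,Y_\et)
\]
is an equivalence of categories.
\end{thmABC}

No finiteness condition is imposed on $Y$. Weak normality costs nothing, since the weak normalization of $X$ has the same \'etale topos as $X$. Condition (i) holds, for example, if $X_\bQ$ is geometrically irreducible. For $X=S$ we obtain a section conjecture for \'etale topoi.

\begin{corABC}\label{corB}
Let $S$ be a connected normal arithmetic scheme that has dimension at least two, or is open in the spectrum of the integers of a totally real number field. Then, for every $S$-scheme $Y$, the category of sections of $Y_\et\to S_\et$ is equivalent to the set $Y(S)$.
\end{corABC}

For chivalrous sections and $Y$ of finite type, this statement was conjectured by Voevodsky and proved, over much more general bases, in \cite[Proposition~F]{CS}. In Corollary~\ref{corB} the point itself has to be constructed.

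Next we remove the base topos. A geometric morphism $\ph\colon X_\et\to Y_\et$ induces at each $x\in X$ a homomorphism $\Gal_{k(x)}\to\Gal_{k(\ph(x))}$, well defined up to conjugation.

\begin{thmABC}[see \S\ref{sec:absolute}]\label{thmC}
Let $X$ be a connected normal arithmetic scheme and let $Y$ be any scheme.
\begin{enumerate}[\upshape(1)]
\item Suppose that the field of constants of $X$ is totally real. A geometric morphism $X_\et\to Y_\et$ comes from a morphism of schemes if and only if it is injective on the Galois groups of the closed points of $X_\bQ$.
\item For any field of constants, every equivalence $X_\et\to Y_\et$ comes from a unique morphism $f\colon X\to Y$. If $Y$ is noetherian, then $f$ is a universal homeomorphism.
\end{enumerate}
\end{thmABC}

The proofs have a geometric part and an arithmetic part. The geometric part describes how admissibility can fail over a field.

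\begin{thmABC}[see \S\ref{sec:dichotomy}]\label{thmD}
Let $k$ be a finitely generated field of characteristic zero, and let $X$ and $Y$ be $k$-schemes of finite type with $X$ irreducible. A geometric morphism $X_\et\to Y_\et$ over $k$ is pinned unless its underlying map is constant on a dense open subset of $X$.
\end{thmABC}

A generically constant morphism leads to a birational Galois section over a number field $K$. Equivalently, it leads to a field $F\supseteq K$ with $\Gal_F=\Gal_K$, which we call a \emph{section field}. By Koenigsmann's work \cite{Koe95,Koe05}, such a field has a place $F\to K_v\cup\{\infty\}$ for each finite place $v$ of $K$. We call $v$ \emph{cuspidal} if this place is not an embedding. We call $F$ \emph{almost adelic} if each of its elements is integral at almost all $v$. The link to topoi is the observation that continuity over $\Spec(\bZ)$ forces $F$ to be almost adelic. The arithmetic part of the proof is then the following.

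\begin{propABC}[see Propositions~\ref{prop:norm} and~\ref{prop:pell}]\label{propE}
Let $F$ be an almost adelic section field over a number field $K$. If $F$ has only finitely many cuspidal places, or if $K$ is totally real, then $F=K$.
\end{propABC}

The closest earlier results are due to Hoshi \cite{Hos}, over $\bQ$ and imaginary quadratic fields, and to Stix \cite{Sti}, who treats sections without cuspidal local components over totally real and imaginary quadratic fields. Steklov \cite{Ste}, whose terminology we borrow, recently allowed cuspidal components over $\bQ$ by means of modularity theorems. We take from Stix the use of norm one tori of CM extensions. The new point is to produce infinitely many such tori that all involve the same finitely many unknown exponents, so that a transcendence theorem applies.

One case of Theorem~\ref{thmA} remains open: a component that is constant over $S_\bQ$ and whose field of constants $K$ is not totally real. It would follow from the birational section conjecture over $K$; see Remarks~\ref{rmk:final}.

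\subsection*{Notation and conventions}
We write ``over $S$'' for ``over $S_\et$'', and use the same letter for a geometric morphism and its underlying continuous map. For an abelian group $A$ we put $\widehat A=\lim_n A/nA$. We often use that $\Zh$ and $\Zh/\bZ$ are torsion free, and that $M^\times$ injects into $\widehat{M^\times}$ for a finite extension $M/\bQ_p$.

\section{Preliminaries on topoi}

\subsection{Points, values and Kummer classes}

\begin{definition}
Let $k$ be a field of characteristic zero. A \textbf{section field} over $k$ is an extension $F/k$ for which the restriction $\Gal_F\to\Gal_k$ is bijective.
\end{definition}

In this case $k$ is algebraically closed in $F$, and $FL$ is a section field over $L$ for every algebraic extension $L/k$. Kummer theory identifies $F^\times/n$ with $k^\times/n$. We obtain a homomorphism
\[
\kappa\colon F^\times\longrightarrow\widehat{k^\times},
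\]
compatible with algebraic extensions of $k$ and with their automorphisms over $k$.

\begin{recollection}\label{rec:values}
The points of an \'etale topos are the geometric points, and the morphisms between them are the specializations \cite[VIII, 7.9]{SGA4}. Let $\ph\colon X_\et\to Y_\et$ be a geometric morphism and $x$ a geometric point of $X$. The stalk $(\ph^*\dO_Y)_x$ is then a strict henselization of $Y$ at $\ph(x)$. We denote its residue field by $\Omega_x$. A local section $g$ of $\ph^*\dO_Y$ has a \textbf{value} $g(x)\in\Omega_x$.

Suppose that $X$ is of finite type over a field $k$ of characteristic zero and that $\ph$ is a morphism over $k$. By passing to slice topoi we may extend $k$ by any finite extension. For $k\subseteq L\subseteq\kb$ and $x\in X(L)$, the group $\Gal_L$ acts continuously on $\Omega_x$ and fixes $k(\ph(x))$. The structure over $k$ provides an equivariant inclusion $\kb\subseteq\Omega_x$. Hence the fixed field of $\Gal_L$ in $\Omega_x$ is a section field over $L$. We call $\ph$ \textbf{pinned} if $\Omega_x=\kb$ for all $x\in X(\kb)$. For $Y$ of finite type this is the usual notion.

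For $g\in\dO(Y)^\times$, the pullbacks of the torsors of roots of $g$ define a class $\kappa(g)$ in $\rH^1(X,\Zh(1))=\lim_n\rH^1(X,\mu_n)$. By construction, its restriction to $x\in X(L)$ is
\begin{equation}\label{eq:kummer}
\kappa(g)(x)=\kappa(g(x))\in\widehat{L^\times}.
\end{equation}
\end{recollection}

Let $X$ be an arithmetic scheme. We say that $\ph\colon X_\et\to Y_\et$ is \textbf{generically over} $\bQ$ if the composite $(X_\bQ)_\et\to Y_\et\to\Spec(\bZ)_\et$ is isomorphic to the structure morphism. Since $(Y_\bQ)_\et$ is the intersection of the open subtopoi $Y[1/n]_\et$, such a $\ph$ restricts to a morphism $\ph_\bQ\colon(X_\bQ)_\et\to(Y_\bQ)_\et$ over $\bQ$.

\begin{lemma}\label{lem:rigid}
Let $X$ be a reduced arithmetic scheme and let $Y$ be any scheme.
\begin{enumerate}[\upshape(1)]
\item The structure morphisms from $X_\et$ and from $(X_\bQ)_\et$ to $\Spec(\bZ)_\et$ have no nontrivial automorphisms.
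\item Let $f,f'\colon X\to Y$ be morphisms, and let $\vartheta$ be a natural transformation over $\bZ$ between $f_\et$ and $f'_\et$. Then $f=f'$ and $\vartheta$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a $\Qb$-point an automorphism is given by an element of $\Gal_\bQ$ that centralizes an open subgroup. Such an element is trivial \cite[Proposition~16.11.6]{FJ}. For $V$ affine and \'etale over $\bZ$, the induced automorphism of $V\times X$, or of $V\times X_\bQ$, thus fixes all $\Qb$-points and is the identity. These $V$ generate $\Spec(\bZ)_\et$.

(2) Let $x\in X(\Fb)$. The geometric points $f(x)$ and $f'(x)$ lie over points with finite residue fields, which are closed. So the specialization $\vartheta_x$ is an isomorphism of geometric points, given by an automorphism of $\Fb$. As $\vartheta$ is over $\bZ$, this automorphism is the identity. Hence $f$ and $f'$ agree on all $\Fb$-points for all $p$, and $f=f'$ because $X$ is reduced and Jacobson. These points form a conservative family for $X_\et$ \cite[VIII, 3.13]{SGA4}, so $\vartheta$ is the identity.
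\end{proof}

\subsection{From the generic fibre to the integers}

Let $\nu\colon X^\nu\to X$ be the normalization of a reduced arithmetic scheme. The scheme $X$ is \textbf{weakly normal} if $\dO_X$ consists of exactly those sections of $\nu_*\dO_{X^\nu}$ whose two pullbacks to $(X^\nu\times_XX^\nu)_{\rm red}$ agree \cite{Man}. This property passes to \'etale $X$-schemes. Every arithmetic scheme receives a finite universal homeomorphism from a weakly normal one.

We use Voevodsky's theorem \cite{Voe} in the following form; see also \cite[Theorem~B]{CS}. \emph{If $U$ is normal and of finite type over $\bQ$, then every pinned morphism $U_\et\to(\bA^1_\bQ)_\et$ over $\bQ$ is induced by a function on $U$.} The next proposition is a variant of \cite[Theorem~D]{CS} that assumes nothing about the special fibres or about $Y$.

\begin{proposition}\label{prop:spread}
Let $X$ be a weakly normal arithmetic scheme and $Y$ any scheme. Let $\ph\colon X_\et\to Y_\et$ be generically over $\bQ$, with $\ph_\bQ$ pinned. Assume that $X$ is normal or that $\ph$ is over $\bZ$. Then $\ph\cong f_\et$ for a morphism $f\colon X\to Y$.
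\end{proposition}

\begin{proof}
\textit{Step 1:} Let $U\to X$ be affine \'etale and $g\in(\ph^*\dO_Y)(U)$. Since $\ph_\bQ$ is pinned, the values of $g$ define a function $U^\nu(\Qb)\to\Qb$. We claim that it is a regular function on $U^\nu_\bQ$. The claim is \'etale local on $U$. So we may assume that $g$ comes from a function on an \'etale $Y$-scheme $V$ and a section of $\ph^*V$ over $U$. These data give a morphism $U^\nu_\et\to V_\et\to(\bA^1_\bZ)_\et$, and Voevodsky's theorem applies to its generic fibre. We obtain a homomorphism of sheaves of rings
\[
\ph^\sharp\colon\ph^*\dO_Y\longrightarrow\nu_*\dO_{X^\nu}\otimes\bQ .
\]

\step{2} Let $R$ be the strict henselization of $X^\nu$ at an $\Fb$-point, and let $A$ be the stalk of $\ph^*\dO_Y$ at its image in $X$. Then $\ph^\sharp$ induces $A\to R[1/p]$. The group $A^\times$ is $q$-divisible for every prime $q$ invertible in $A$, and it generates $A$ additively. Hence the image of $A$ lies in every discrete valuation ring of the fraction field of $R$. As $R$ is normal and noetherian, $A$ maps to $R$.

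This homomorphism is local. Indeed, if a non-unit $a\in A$ had nonzero image in $\Fb$, then for some $n\ge1$ the unit $1-a^n$ would have image zero.

\step{3} We have shown that $\ph^\sharp$ takes values in $\nu_*\dO_{X^\nu}$. We claim that it takes values in $\dO_X$. There is nothing to prove if $X$ is normal, so let $\ph$ be over $\bZ$. Let $x_1,x_2\in X^\nu(\Fb)$ have the same image $x\in X(\Fb)$. By Step 2 they define two embeddings $\Omega_x\to\Fb$.

The structure over $\bZ$ gives a map to $\ph^*\dO_Y$ from the pullback of $\dO_{\Spec(\bZ)}$. Its composite with $\ph^\sharp$ is the canonical map, as one checks on values at $\Qb$-points. So both embeddings are left inverse to the same map $\Fb\to\Omega_x$, and they coincide. Hence every section in the image of $\ph^\sharp$ takes the same value at $x_1$ and $x_2$. Weak normality gives the claim.

\step{4} By Step 2 the homomorphism $\ph^\sharp\colon\ph^*\dO_Y\to\dO_X$ is local at a conservative family of points. So $(\ph,\ph^\sharp)$ is a morphism of locally ringed \'etale topoi. Every such morphism comes from a morphism of schemes \cite[Tag~04I7]{Stacks}.
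\end{proof}

\section{Galois sections over number fields}

\subsection{Local sections}

\begin{recollection}\label{rec:padic}
A field $E$ of characteristic zero is \textbf{$p$-adically closed} if it has a henselian valuation $w$ with the following properties: the ring $\dO_w/p$ is finite and nonzero, the value group $\Gamma$ has a least positive element $1$, and $\Gamma/\bZ$ is divisible. Such a valuation is unique. The field $M=(\lim_n\dO_w/p^n)[1/p]$ is finite over $\bQ_p$, and there is a natural place
\[
\pi\colon E\longrightarrow M\cup\{\infty\}
\]
with valuation ring $\dO_w[1/p]$. A subfield that is algebraically closed in $E$ is again $p$-adically closed, with the same rings $\dO_w/p^n$ and the same absolute Galois group. See \cite{PR} and \cite[\S2]{Koe05}.

We need the following theorem of Koenigsmann \cite[Theorem~4.1]{Koe95}, which builds on work of Pop and was also proved by Efrat for odd $p$. \emph{A field whose absolute Galois group is isomorphic to that of a finite extension of $\bQ_p$ is $p$-adically closed.}

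Let $L$ be algebraically closed in a finite extension $M/\bQ_p$, and let $E$ be a section field over $L$. Then $E$ is $p$-adically closed, its place $\pi$ takes values in $M\cup\{\infty\}$ and is the identity on $L$, and $\widehat{L^\times}=\widehat{M^\times}$. For $t\in E^\times$ we have
\begin{equation}\label{eq:local}
\kappa(t)=\pi(t)\qquad\text{whenever }\pi(t)\neq0,\infty .
\end{equation}
Indeed, if $c\in L$ is close enough to $\pi(t)$, then both $t/c$ and $\pi(t)/c$ are $n$-th powers by Hensel's lemma. For arbitrary $t\in E^\times$, the valuation of $\kappa(t)$ is the image of $w(t)$ in $\widehat\Gamma=\Zh$.
\end{recollection}

Now let $F$ be a section field over a number field $K$, and let $v$ be a finite place of $K$ with henselization $K^h_v$. Applying Recollection~\ref{rec:padic} to $FK_v^h$ gives a valuation $w_v$ on $F$ and a place $\pi_v\colon F\to K_v\cup\{\infty\}$. Both are compatible with finite extensions of $K$, up to the normalization of $w_v$.

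\begin{definition}
The place $v$ is \textbf{cuspidal} for $F$ if $\pi_v$ is not an embedding. The section field $F$ is \textbf{almost adelic} if every $t\in F$ satisfies $w_v(t)\geq0$ for all but finitely many $v$.
\end{definition}

Since the class group of $K$ is finite, there is an exact sequence
\begin{equation}\label{eq:units}
1\longrightarrow\dO_K^\times\otimes\Zh\longrightarrow\widehat{K^\times}\xrightarrow{\ \dv\ }\prod\nolimits_v\Zh .
\end{equation}
If $F$ is almost adelic, then $\dv\kappa(t)$ has finite support for all $t\in F^\times$. Its coefficient at $v$ lies in $\bZ$ if $\pi_v(t)\ne0,\infty$. Otherwise we only know that it lies in $\Zh$.

\subsection{Sections with finitely many cuspidal places}

\begin{proposition}\label{prop:norm}
Let $F$ be an almost adelic section field over a number field $K$. If $F$ has only finitely many cuspidal places, then $F=K$.
\end{proposition}

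\begin{proof}
Suppose that $t\in F\smallsetminus K$, so that $t$ is transcendental. After replacing $t$ by $1/(t-c)$ for a suitable $c\in K$, we have $\pi_v(t)\neq\infty$ for all $v$. For all $a\in K$ outside a finite set we then have $\pi_v(t-a)\neq0,\infty$ for all $v$. For these $a$, the divisor of the norm $N_{K/\bQ}\,\kappa(t-a)\in\widehat{\bQ^\times}$ has finite support and integer coefficients. By \eqref{eq:units} for $\bQ$, this norm is a rational number.

Choose a prime $p$ that lies below no cuspidal place. Each embedding $\tau\colon K\to\Qb_p$ extends through some $\pi_v$ to an embedding of $F$. Let $t_\tau\in\Qb_p$ be the image of $t$. Computing the norm at $p$ by means of \eqref{eq:local}, we find
\[
\prod\nolimits_\tau\big(t_\tau-\tau(a)\big)\in\bQ\qquad\text{for all but finitely many }a\in K .
\]
The points $(\tau(a))_\tau$ that occur here are algebraic and Zariski dense in affine space of dimension $[K:\bQ]$. Hence the polynomial $\prod_\tau(t_\tau-T_\tau)$ has algebraic coefficients. Up to sign, each $t_\tau$ is one of these coefficients. This contradicts the transcendence of $t$.
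\end{proof}

\subsection{Sections over totally real fields}

We use the following case of the theorem of Waldschmidt \cite{Wal}, which rests on a zero estimate of Masser; see \cite{Das} for an exposition. \emph{An $m\times n$ matrix whose entries are $p$-adic logarithms of algebraic numbers, linearly independent over $\bQ$, has rank at least $mn/(m+n)$.}

\begin{proposition}\label{prop:pell}
An almost adelic section field $F$ over a totally real number field $K$ equals $K$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:norm} it suffices to show that no place is cuspidal. Suppose that $\pi_{v_0}(t)=0$ for some $t\in F^\times$ and some $v_0\mid p$. After replacing $t$ by $t/(1+t^2)$, we also have $t^2<1$ in every ordering of $F$. The set
\[
T=\{v\ ;\ \pi_v(t)=\infty\}
\]
is finite, say with $r$ elements. Call an odd prime number $a$ \emph{good} if $w_v(t)=0$ for all $v\mid a$. Almost all primes are good, and no good prime lies below $v_0$ or below a place of $T$.

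\step{1} \emph{Pell equations.} For good $a$, let $u_a$ be a solution of
\begin{equation}\label{eq:pell}
u_a+u_a^{-1}=2t/a .
\end{equation}
Choose $d_a\in K^\times$ in the class of $t^2-a^2$ modulo squares of $F$, and put $L_a=K(\sqrt{d_a})$. Then $F(u_a)=FL_a$. For any real closure $K'$ of $K$, the field $FK'$ has absolute Galois group of order two and so is real closed. In it $t^2-a^2$ is negative. Hence $d_a$ is totally negative and $L_a$ is a CM field. The nontrivial automorphism of $FL_a/F$ inverts $u_a$. Thus complex conjugation inverts $\kappa(u_a)\in\widehat{L_a^\times}$.

\step{2} \emph{Divisors.} Let $v\in T$. By Hensel's lemma, \eqref{eq:pell} has two solutions in $FK_v^h$, with valuations $\pm w_v(2t/a)=\pm w_v(2t)$. So $v$ splits in $L_a$. We label the two places $v_a$ and $\bar v_a$ so that $u_a$ has valuation $w_v(2t)$ at $v_a$. Let $e_v\in\Zh$ be the image of $w_v(2t)$. It does not depend on $a$.

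Above any $v\notin T$, equation \eqref{eq:pell} shows that the place is finite on both $u_a$ and $u_a^{-1}$. So the valuation of $u_a$ there is an integer, and it vanishes if and only if $w_v(2t/a)\geq0$. Therefore
\begin{equation}\label{eq:div}
\dv\kappa(u_a)=D_a+\sum_{v\in T}e_v\,(v_a-\bar v_a),
\end{equation}
where $D_a$ is an ordinary divisor of $L_a$ with $\overline{D_a}=-D_a$. Its support contains the places above $a$. It contains no place above $T$, above $v_0$, or above any other good prime.

\step{3} \emph{Logarithms.} Fix an embedding $\overline K\subseteq\Qb_p$ inducing $v_0$. Let $L/K$ be a quadratic CM extension, and let $D$ be a divisor of $L$ prime to $v_0$ with $\overline D=-D$. If $hD=\dv(\delta)$ with $h\geq1$, then $\alpha=\delta/\bar\delta$ satisfies $\alpha\bar\alpha=1$ and $\dv(\alpha)=2hD$. Put
\[
\lambda(D)=\tfrac1{2h}\log_p\alpha .
\]
A unit $\varepsilon$ of $\dO_L$ with $\varepsilon\bar\varepsilon=1$ is a root of unity, so $\lambda$ is well defined and additive. It is injective, since a $p$-adic unit with logarithm zero is a root of unity. For distinct fields $L$, the elements $\alpha$ lie in distinct eigenspaces of $\Gal_K$ on $\overline K{}^\times\otimes\bQ$. So the $\bQ$-spans of the images of the corresponding maps $\lambda$ are linearly independent.

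Let $h$ be the class number of $L_a$, and let $\alpha_0$ and $\alpha_v$ be attached in this way to $D_a$ and to $v_a-\bar v_a$. By \eqref{eq:div} and \eqref{eq:units}, the element
\[
\kappa(u_a)^{-2h}\,\alpha_0\prod_{v\in T}\alpha_v^{e_v}
\]
lies in $\dO_{L_a}^\times\otimes\Zh$. It is inverted by complex conjugation and hence is torsion. The place above $v_0$ sends $t$ to $0$, so it sends $u_a$ to a square root of $-1$. By \eqref{eq:local}, the localization of $\kappa(u_a)$ there is torsion as well. Taking logarithms gives
\begin{equation}\label{eq:rel}
\lambda(D_a)+\sum_{v\in T}e_{v,p}\,\lambda(v_a-\bar v_a)=0\qquad\text{for every good }a,
\end{equation}
where $e_{v,p}$ is the image of $e_v$ in $\bZ_p$.

\step{4} \emph{Conclusion.} Suppose that two good primes $a\ne b$ satisfy $L_a=L_b$ and $v_a=v_b$ for all $v\in T$. Then \eqref{eq:rel} gives $D_a=D_b$, which contradicts the description of the supports. So each field occurs at most $2^r$ times among the $L_a$.

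Choose $m>r(r+1)$ good primes with pairwise distinct fields $L_a$. Form the $m\times(r+1)$ matrix with rows $\big(\lambda(D_a),(\lambda(v_a-\bar v_a))_{v\in T}\big)$. The divisors in one row are nonzero and have disjoint supports. By Step 3, all entries of the matrix are therefore linearly independent over $\bQ$. Waldschmidt's theorem shows that its rank is at least
\[
\frac{m(r+1)}{m+r+1}>r .
\]
But by \eqref{eq:rel} its rank is at most $r$.
\end{proof}

\subsection{Abstract isomorphisms of Galois groups}

The following lemma is needed only for Theorem~\ref{thmC}. Its proof is the classical argument of Neukirch and Uchida.

\begin{lemma}\label{lem:NU}
Let $K$ be a number field, $F$ any field, and $\theta\colon\Gal_K\to\Gal_F$ an isomorphism. Then $F$ has characteristic zero, and the composite $\rho\colon\Gal_K\to\Gal_F\to\Gal_\bQ$ is conjugate to the inclusion.
\end{lemma}

\begin{proof}
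Let $D$ be a decomposition group at a place $v\mid p$ of $K$. By Recollection~\ref{rec:padic}, the fixed field of $\theta(D)$ is $p$-adically closed. So $F$ has characteristic zero, and $\rho$ maps $D$ isomorphically onto an open subgroup of a decomposition group at $p$. An isomorphism between absolute Galois groups of $p$-adic fields preserves inertia, the Frobenius class and the order of the residue field \cite[Proposition~1.2.1]{Moc}.

Let $N/\bQ$ be finite Galois. It follows that $\gamma$ and $\rho(\gamma)$ have conjugate images in $\Gal(N/\bQ)$ when $\gamma$ is a Frobenius element at any place outside a finite set. By Chebotarev's theorem this holds for all $\gamma\in\Gal_K$. Hence the two maps $\Gal_K\to\Gal(N/\bQ)$ have the same kernel, and their images have the same order. As $N$ is arbitrary, $\rho$ is injective with image of index $[K:\bQ]$. An isomorphism between open subgroups of $\Gal_\bQ$ is inner by the Neukirch--Uchida theorem \cite[Theorem~12.2.1]{NSW}.
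\end{proof}

\section{\'Etale reconstruction for finitely generated fields}

In this section $k$ is finitely generated over $\bQ$, and we fix an embedding $\kb\subseteq\Qb_p$. The letter $M$ denotes a finite extension of $\bQ_p$ in $\Qb_p$ that contains $k$, and $M_0=M\cap\kb$. The field $M_0$ is algebraically closed in $M$. Let $C$ be a smooth geometrically connected curve over $k$ with smooth completion $\overline C$.

\subsection{Kummer classes on curves}

Choose $h_1,\dots,h_r\in\dO(C)^\times$ that form a basis modulo $k^\times$. Since $\Pic(C)$ is finitely generated, every $\xi\in\rH^1(C,\Zh(1))$ has the form
\begin{equation}\label{eq:class}
\xi=c\cdot\prod\nolimits_i h_i^{e_i},\qquad c\in\widehat{k^\times},\quad e_i\in\Zh .
\end{equation}
For $z\in\overline C(\Qb_p)$ put $\ord_z\xi=\sum_ie_i\ord_zh_i\in\Zh$. The divisors of the $h_i$ are linearly independent. Hence the $e_i$ are integers if all $\ord_z\xi$ are integers, and they vanish if all $\ord_z\xi$ vanish. The use of valuations to show that such exponents are integers goes back to Voevodsky \cite{Voe}; compare also Bresciani \cite{Bre}.

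\begin{lemma}\label{lem:class}
Let $(x_n)$ be a sequence of distinct points of $C(M)$ converging to $z\in\overline C(M)$.
\begin{enumerate}[\upshape(1)]
\item If $\xi(x_n)\in\widehat{M^\times}$ lies in $M^\times$ for all $n$, then $\ord_z\xi\in\bZ$.
\item If $\xi(x_n)$ is independent of $n$, then $\ord_z\xi=0$, and every $e_i$ has image zero in $\bZ_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a local parameter at $z$ and write $h_i=s^{m_i}h_i'$ with $h_i'(z)\neq0,\infty$. Then
\[
\xi(x)=c'\cdot s(x)^{\ord_z\xi}\cdot\prod\nolimits_i\big(h_i'(x)/h'_i(z)\big)^{e_i}
\]
for a constant $c'\in\widehat{M^\times}$. The last factor is a principal unit for $x$ near $z$, and it tends to $1$. Comparing valuations at two points $x_n$ at different distances from $z$ proves (1) and the first claim of (2).

In case (2) the last factor is then constant along the sequence, hence equal to $1$. Let $e_{i,p}\in\bZ_p$ be the image of $e_i$. The convergent power series $\sum_ie_{i,p}\log_p(h_i'/h_i'(z))$ in $s$ has zeros accumulating at $s=0$, so it vanishes. Since $\sum_ie_{i,p}m_i=0$, differentiating gives $\sum_ie_{i,p}\,dh_i/h_i=0$ on $\overline C_M$. Taking residues gives $\sum_ie_{i,p}\dv(h_i)=0$, and so all $e_{i,p}$ vanish.
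\end{proof}

Every $z\in\overline C(M_0)$ is the limit of a sequence of distinct points of $C(M_0)$. One may take the points near $z$ with $s=p^n$, for a local parameter $s$ defined over $M_0$.

\subsection{The $p$-adic values of a function}

Let $\ph\colon C_\et\to Y_\et$ be a geometric morphism over $k$ and let $g\in\dO(Y)$. For $x\in C(M_0)$ the value $g(x)$ lies in a section field over $M_0$. We define the \textbf{$p$-adic value}
\[
g[x]=\pi(g(x))\in M\cup\{\infty\},
\]
using the place of Recollection~\ref{rec:padic}. It does not change when $M$ is enlarged, so we obtain a map $g[-]\colon C(\kb)\to\bP^1(\Qb_p)$. If $g(x)\in\kb$, then $g[x]=g(x)$. If $g$ is a unit, then \eqref{eq:kummer} and \eqref{eq:local} give
\begin{equation}\label{eq:pvalue}
\kappa(g)(x)=g[x]\ \text{ in }\widehat{M^\times}\qquad\text{whenever }g[x]\ne0,\infty .
\end{equation}
We call $g$ \textbf{algebraic} if there is $u\in\dO(C_{\kb})$ with $g(x)=u(x)$ for all $x\in C(\kb)$.

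\begin{proposition}\label{prop:curve}
Suppose that $g[-]$ is not constant for one $g\in\dO(Y)$. Then every element of $\dO(Y)$ is algebraic. In particular, $\ph$ is pinned if $Y$ is affine.
\end{proposition}

\begin{proof}
For $b\in\kb$, we enlarge $k$ to contain $b$ and let $C_b\subseteq C$ be the preimage of the open set $\{g\neq b\}$. It contains every $x$ with $g[x]\neq b$, and so it is not empty.

\step{1} \emph{For every $M$, the fibres of $g[-]$ on $C(M_0)$ are finite.} Suppose that $g[x_n]=\beta$ for distinct points $x_n\in C(M_0)$. By compactness we may assume that they converge in $\overline C(M)$. After enlarging $M$, choose $y,y'\in C(M_0)$ with $g[y]\neq g[y']$.

Choose distinct $b,b'\in\bQ$, different from $\beta$, $g[y]$ and $g[y']$, and put $P(T)=(T-b)/(T-b')$. For fixed $b'$, the quotient $P(g[y])/P(g[y'])\in M^\times$ is a nonconstant fractional linear function of $b$. So we can arrange that it is not a root of unity.

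By \eqref{eq:pvalue}, the class $\xi=\kappa(P(g))$ on $C_b\cap C_{b'}$ takes the value $P(\beta)$ at every $x_n$. By Lemma~\ref{lem:class}(2), the values $\xi(y)$ and $\xi(y')$ have the same image in the pro-$p$ completion of $M^\times$. Thus $P(g[y])/P(g[y'])$ is a root of unity, a contradiction.

\step{2} \emph{Construction of $u$.} Let $b\in\kb$ and write the class $\kappa(g-b)$ on $C_b$ in the form \eqref{eq:class}. By Step 1 and \eqref{eq:pvalue}, for every $M$ we have
\[
\kappa(g-b)(x)=g[x]-b\in M^\times\qquad\text{for all but finitely many }x\in C(M_0).
\]
Lemma~\ref{lem:class}(1), applied at each point of $\overline C\smallsetminus C_b$, shows that all the exponents $e_i$ are integers. The displayed equation then shows that the image of $c$ in $\widehat{M^\times}$ lies in $M^\times$, for $M$ large.

So there is a rational function $u_b$ on $C_{\Qb_p}$ that agrees with $g[-]$ on almost all of $C(M_0)$ for all large $M$, and such that
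\begin{equation}\label{eq:ub}
u_b-b\in\Qb_p^\times\cdot\dO(C_{b,\kb})^\times .
\end{equation}
The first property shows that $u=u_b$ is independent of $b$. By Step 1 it is not constant.

\step{3} \emph{The function $g$ is algebraic.} By \eqref{eq:ub} for $b=0$ we have $u=ch$ with $c\in\Qb_p^\times$ and $h\in\kb(C)$. By \eqref{eq:ub} for $b=1$, a zero of $u-1$ on $\overline C$ is defined over $\kb$. Hence $c\in\kb$ and $u\in\kb(C)$.

Let $x\in C(\kb)$. It lies in $C_b$ for some $b$, so $u$ is regular at $x$. Now put $b=u(x)$. Then $u-b$ is not a unit at $x$, so $x\notin C_b$ by \eqref{eq:ub}. This means that $g(x)=b=u(x)$.

\step{4} \emph{Other functions.} Let $g'\in\dO(Y)$. If $g'[-]$ is not constant, the previous steps apply to $g'$. If it is a finite constant, they apply to $g+g'$, and so $g'$ is algebraic. Finally, suppose that $g'[-]=\infty$. Then $\ph$ factors through the open set where $g'$ is invertible, and the previous case shows that $1/g'$ is algebraic. Its values then equal its $p$-adic values, which are zero. This is impossible for a unit.
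\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}\label{sec:dichotomy}

Suppose that $\ph\colon X_\et\to Y_\et$ is not constant on any dense open subset. We may assume that $X$ is affine. After a finite extension of $k$ and passage to a reduced component, we may also assume that $X$ is geometrically integral. Let $y$ be the image of the generic point, and let $V=\Spec(B)$ be an open neighbourhood of $y$.

We claim that there are closed points $x_1,x_2\in\ph^{-1}(V)$ whose images $\mathfrak p_1,\mathfrak p_2$ are incomparable primes of $B$. Otherwise the images of the closed points of $\ph^{-1}(V)$ form a finite chain of specializations of $y$. Remove from $\ph^{-1}(V)$ the preimages of the closures of those members of the chain that differ from $y$. What remains is a dense open set whose closed points, and therefore all of whose points, map to $y$. This contradicts the assumption.

Choose $a_1\in\mathfrak p_1\smallsetminus\mathfrak p_2$ and $a_2\in\mathfrak p_2\smallsetminus\mathfrak p_1$. On the affine open $V_1\subseteq V$ where $a_1+a_2$ is invertible, the function $g=a_1/(a_1+a_2)$ satisfies $g(x_1)=0$ and $g(x_2)=1$.

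Let $x$ be any closed point of $X$. After a further finite extension of $k$, Bertini's theorem gives a smooth geometrically connected curve $C\to X$ whose image contains $x_1$, $x_2$ and $x$. Apply Proposition~\ref{prop:curve} to the preimage of $V_1$ in $C$. It shows that almost all closed points of $C$ map to closed points of $Y$, with infinitely many different images.

Now let $V_2$ be an affine neighbourhood of $\ph(x)$. Its preimage in $C$ is a dense open set, so it contains two points with distinct closed images. Some function on $V_2$ has the values $0$ and $1$ at these points. A second application of Proposition~\ref{prop:curve} shows that $\ph(x)$ is closed. \qed

\section{A topos-theoretic section conjecture for number rings}

We now bring in the closed points of $\Spec(\bZ)$.

\begin{lemma}\label{lem:integral}
Let $K$ be a number field, let $S\subseteq\Spec(\dO_K)$ be a dense open subscheme, and let $\sigma\colon S_\et\to Y_\et$ be generically over $\bQ$. Let $\eta$ be the geometric generic point, and let $F\subseteq\Omega_\eta$ be the associated section field over $K$.
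\begin{enumerate}[\upshape(1)]
\item Let $v\in S$ be a closed point above $p$. Then $\sigma(v)$ has residue characteristic $p$, and $w_v(g(\eta))\geq0$ for every $g\in\dO_{Y,\sigma(v)}$.
\item The section field $F$ is almost adelic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a place $\bar v$ of $\overline K$ above $v$, with decomposition group $D$. The group $D$ acts on the strictly henselian ring $A=(\sigma^*\dO_Y)_{\bar v}$. It fixes $\dO_{Y,\sigma(v)}$, and its inertia subgroup acts trivially. Generization from $\bar v$ to $\eta$ gives a $D$-equivariant homomorphism $A\to\Omega_\eta$.

If $p$ were invertible in $A$, the image of $A$ would contain all $p$-power roots of unity. But inertia acts nontrivially on these. Hence $p$ lies in the maximal ideal $\mathfrak m$ of $A$.

Choose a prime $q\neq p$ that does not divide the integer $w_v(p)$. An element of $1+\mathfrak m$ has a unique $q$-th root in $1+\mathfrak m$, and this root is $D$-invariant if the element is. Put $t=g(\eta)$. It follows that $1+pt^n$ and $1+p^2t^n$ are $q$-th powers in $\Omega_\eta^D=FK_v^h$ for all $n\ge1$. If $w_v(t)<0$, then for large $n$ their valuations differ by $w_v(p)$. This is not divisible by $q$ in the value group, a contradiction.

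(2) An element $t\in F$ is algebraic over $k(\sigma(\eta))$. So it is integral over the image of $\dO(V)$ for some open neighbourhood $V$ of $\sigma(\eta)$. By continuity, $\sigma^{-1}(V)$ is a nonempty open subset of $S$, and so it contains almost all $v$. For these $v$, part (1) gives $w_v(t)\geq0$.
\end{proof}

Together with Propositions~\ref{prop:pell} and~\ref{prop:spread} and Lemma~\ref{lem:rigid}, this already proves Corollary~\ref{corB} for totally real number rings. In higher dimension $X$ need not have any totally real point, so a further argument is required.

\begin{proposition}\label{prop:pinned}
Let $X$ be a connected normal arithmetic scheme whose field of constants $K$ is totally real. If $\ph\colon X_\et\to Y_\et$ is generically over $\bQ$, then $\ph_\bQ$ is pinned.
\end{proposition}

\begin{proof}
We must show that all values at $\Qb$-points of functions on open subsets of $Y$ lie in $\Qb$. So we may shrink $X$ and assume that $Y=\bA^1_\bZ$, with coordinate $t$. Suppose that $\ph_\bQ$ is not pinned. By Theorem~\ref{thmD} it is constant on a smooth dense open $U\subseteq X_\bQ$. If the constant were a closed point of $\bA^1_\bQ$, then all of $X_\bQ$ would map to it, and $\ph_\bQ$ would be pinned. So $U$ maps to the generic point.

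Fix $x\in U(\Qb)$. Pulling back finite \'etale covers of the dense open subsets of $\bA^1_\bQ$ gives a homomorphism
\[
\theta\colon\pi_1(U,x)\longrightarrow\Gal(\Omega_x/\bQ(t))
\]
over $\Gal_\bQ$. Let $\Delta$ be the kernel of the surjection $\pi_1(U,x)\to\Gal_K$.

\step{1} \emph{The homomorphism $\theta$ kills $\Delta$.} Suppose not. Then there are $\gamma\in\Delta$, a prime $q$, and a finite Galois extension $N/\bQ(t)$ containing $\mu_q$ on which $\theta(\gamma)$ has order $q$. Let $N'\subseteq N$ be the fixed field of $\theta(\gamma)$, and write $N=N'(g^{1/q})$. The element $g$ is transcendental, because $\theta(\gamma)$ fixes $\Qb$.

Choose a finite \'etale cover $V'$ of a dense open subset of $\bA^1_\bQ$, with function field $N'$, on which $g$ is a unit. Let $U'\to U$ be its pullback along $\ph$. The element $\gamma$ shows that $\kappa(g)$ is nontrivial modulo $q$ on a component of $U'_{\Qb}$. By Bertini's theorem there are a smooth geometrically connected curve $C$ over a number field $k$ and a map $C\to U'$ such that $\kappa(g)$ remains nontrivial on $C_{\kb}$.

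Consider the resulting morphism $C_\et\to(V'_k)_\et$ over $k$. All values of $g$ on $C$ are transcendental. By Proposition~\ref{prop:curve}, the map $g[-]$ is therefore constant, for every prime $p$ and every embedding $\kb\subseteq\Qb_p$.

Choose a number field $L\supseteq k$ and a point $y\in C(L)$. Its image in $X(L)$ extends to a map from a dense open subscheme of $\Spec(\dO_L)$ to $X$. By Lemma~\ref{lem:integral}(2), the value $g(y)$ is a unit at almost all places of $L$. So we can choose the embedding such that the constant $g[-]$ is neither $0$ nor $\infty$. Then \eqref{eq:pvalue} and Lemma~\ref{lem:class}(2) give $\ord_z\kappa(g)=0$ for all $z\in\overline C(\kb)$. Hence $\kappa(g)$ comes from $\widehat{k^\times}$ and is trivial on $C_{\kb}$, a contradiction.

\step{2} By Step 1, $\theta$ defines an action of $\Gal_K$ on $\Omega_x$ that extends its action on $\Qb$. The fixed field $F$ is a section field over $K$ and contains $t$. Let $L$ be the field of definition of $x$. Then $FL$ is the section field attached to $x$ in Recollection~\ref{rec:values}. It is almost adelic by Lemma~\ref{lem:integral}(2), and hence so is $F$. Proposition~\ref{prop:pell} gives $F=K$, which contradicts $t\in F$.
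\end{proof}

\section{\'Etale reconstruction over arithmetic base schemes}

\subsection{The relative theorem}\label{sec:relative}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The functor is fully faithful by Lemma~\ref{lem:rigid}(2). Let $\ph\colon X_\et\to Y_\et$ be a geometric morphism over $S$. It is in particular a morphism over $\bZ$.

We show that $\ph_\bQ$ is pinned. This may be checked on the normalization $Z^\nu$ of each irreducible component $Z$. In case (i) it follows from Proposition~\ref{prop:pinned}. In case (ii), let $V\subseteq Y$ be open with nonempty preimage $W\subseteq Z^\nu$, and let $g\in\dO(V)$. Consider the composite
\[
(W_\bQ)_\et\longrightarrow(V_\bQ)_\et\xrightarrow{\ g\ }(\bA^1\times S_\bQ)_\et .
\]
Its projection to $S_\bQ$ is the structure map, so it is not constant on any dense open subset. By Theorem~\ref{thmD} it is pinned. Hence $g(x)\in\Qb$ for all $x\in W(\Qb)$, as required.

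Proposition~\ref{prop:spread} now gives $\ph\cong f_\et$ for a morphism $f\colon X\to Y$. The structure of $\ph$ over $S$ becomes an isomorphism between the geometric morphisms induced by $X\to Y\to S$ and by $X\to S$. By Lemma~\ref{lem:rigid}(1) this isomorphism is over $\bZ$. By Lemma~\ref{lem:rigid}(2), $f$ is an $S$-morphism and the isomorphism is the identity.
\end{proof}

Corollary~\ref{corB} is the case $X=S$, since the identity of $S_\bQ$ is not constant when $\dim S\geq2$.

\subsection{The absolute theorem}\label{sec:absolute}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A morphism of schemes is injective on the Galois groups of the closed points of $X_\bQ$, because their residue fields are number fields. It is determined by the isomorphism class of its geometric morphism, by Lemma~\ref{lem:rigid}. Conversely, let $\ph\colon X_\et\to Y_\et$ be injective on these Galois groups. Every equivalence has this property.

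\step{1} \emph{The morphism $\ph$ is generically over $\bQ$.} Let $x$ be a closed point of $X_\bQ$. Lemma~\ref{lem:NU} applies to the fixed field of $\Gal_{k(x)}$ in $\Omega_x$. So $\ph(x)$ has characteristic zero, and by continuity the same holds for the images of all points of $X_\bQ$. The composite $(X_\bQ)_\et\to Y_\et\to\Spec(\bZ)_\et$ therefore factors through $\Spec(\bQ)_\et$. It corresponds to a homomorphism $\rho\colon\pi_1(X_\bQ)\to\Gal_\bQ$. By Lemma~\ref{lem:NU} we may conjugate $\rho$ so that it restricts to the inclusion on $\Gal_{k(x)}$. In particular, $\rho$ has open image.

The image of the geometric fundamental group is a topologically finitely generated closed normal subgroup of an open subgroup of $\Gal_\bQ$. It is therefore trivial \cite[Proposition~16.11.6]{FJ}. So $\rho$ factors through $\Gal_K$, where $K$ is the field of constants, and it is the inclusion on an open normal subgroup $H$. For $\gamma\in\Gal_K$ the element $\gamma^{-1}\rho(\gamma)$ centralizes $H$, and hence is trivial. Thus $\rho$ is the standard projection.

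Part (1) now follows from Propositions~\ref{prop:pinned} and~\ref{prop:spread}.

\step{2} \emph{Equivalences.} Let $\ph$ be an equivalence, let $x$ be a closed point of $X_\bQ$, and put $y=\ph(x)$. The section field attached to $x$ is $F=k(y)$. Extend $x$ to a map $S\to X$ with $S\subseteq\Spec(\dO_{k(x)})$ dense open, and let $\sigma\colon S_\et\to Y_\et$ be the composite with $\ph$.

Since $\ph$ is a homeomorphism, the closure of $y$ has dimension one. Let $v\in S$ lie above $p$, and let $\dO\subseteq F$ be the local ring of this closure at $\sigma(v)$. By Lemma~\ref{lem:integral}(1), $\dO$ is a one-dimensional local domain in which $p$ is not a unit, and $w_v\geq0$ on $\dO$. Hence $F=\dO[1/p]$, and $\pi_v$ is finite on all of $F$.

So no place in $S$ is cuspidal. By Lemma~\ref{lem:integral}(2) and Proposition~\ref{prop:norm} we get $F=k(x)$. Thus $\ph_\bQ$ is pinned, and Proposition~\ref{prop:spread} gives $\ph\cong f_\et$.

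\step{3} \emph{Noetherian targets.} Suppose in addition that $Y$ is noetherian. We may assume that it is reduced, hence integral. The finitely generated extension $k(X)/k(Y)$ induces an isomorphism of absolute Galois groups. Injectivity shows that it is algebraic, and surjectivity then shows that it is trivial.

Let $A\to R$ be the map of strict henselizations at a geometric point of $X$. As $f_\et$ is an equivalence, the pullbacks of \'etale neighbourhoods in $Y$ are cofinal among the \'etale neighbourhoods in $X$. Hence $\Spec(R)=X\times_Y\Spec(A)$. In particular $A\otimes k(Y)$ is the fraction field of $R$, so $A$ is a noetherian domain with the same fraction field as $R$.

By the Mori--Nagata theorem, the integral closure of $A$ is an intersection of discrete valuation rings of this field. Each of them contains $R$, by the divisibility argument in Step 2 of the proof of Proposition~\ref{prop:spread}. So $R$ is integral over $A$, and the valuative criterion shows that $f$ is universally closed. The map $f$ is bijective. Its residue field extensions are algebraic and induce isomorphisms of Galois groups, so they are purely inseparable. Hence $f$ is a universal homeomorphism.
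\end{proof}

\begin{remarks}\label{rmk:final}
(1) Theorem~\ref{thmA} for $S=\Spec(\bZ)$ fails for every nonempty scheme $X$ over $k=\bQ$ or $k=\mathbb F_p$. A tangential section of $\Gal_{k(t)}\to\Gal_k$ gives a morphism
\[
X_\et\to\Spec(k)_\et\to\Spec(k(t))_\et\to(\bA^1_\bZ)_\et
\]
over $\bZ$. If $X$ has a point with residue field algebraic over $k$, this morphism is not induced by a function. Thus neither flatness nor finite type over $\bZ$ can be dropped. The tangential base point does not extend to $\Spec(\bZ)_\et$: an extension would send every closed point, but not the generic point, into $\{t=0\}$.

(2) The totally real hypothesis enters only through Proposition~\ref{prop:pell}. For any number field $K$, the conclusion of that proposition follows from the birational section conjecture for $\bP^1_K$. Indeed, let $t\in F\smallsetminus K$. After replacing $t$ by $1/t$ if necessary, the conjecture provides $a\in K$ with $\kappa(t-b)=a-b$ for all $b\in K\smallsetminus\{a\}$. If $F$ is almost adelic, choose $v$ with $w_v(t-a)=0$, and then $b\in K$ with $w_v(t-b)=1$. Then $a-b$ is a unit at $v$, whereas $\kappa(t-b)$ has valuation $1$. We do not know an unconditional proof when $K$ is not totally real.
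\end{remarks}

\end{document}
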